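# Generalized Scaling Function at Strong Coupling to All Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the folded string in $AdS_5\times S^5$ dual to the operators ${\rm Tr}(D^S\Phi^J)$, for $S,J\to\infty$ with $\ell=\pi J/(\sqrt\lambda\log S)$ fixed. We find an explicit Wiener–Hopf factorization of the Freyhult–Rej–Staudacher equation in hypergeometric functions, valid at any coupling. It turns the strong coupling expansion into a triangular linear recursion, which gives every worldsheet loop order as a convergent expansion around $\ell=0$. Each order is finite at $\ell=0$, and one running coupling resums all powers of $\log\ell$. We obtain the $\ell^4$ term, the first one beyond the $O(6)$ sigma model, to all loops and evaluate it through four loops.

## 1. Introduction

We consider the lowest anomalous dimension $\gamma$ of the operators ${\rm Tr}(D^S\Phi^J)$ in planar $\mathcal N=4$ SYM. For $S,J\to\infty$ at fixed $\ell$ it grows like $\log S$ [1,2]:

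$$\gamma+J=\frac{\sqrt\lambda}{\pi}\,a(\lambda,\ell)\log S,\qquad a=\sum_{n\ge0}\frac{a_n(\ell)}{\lambda^{n/2}},\qquad a_0=\sqrt{1+\ell^2}.\tag{1.1}$$

The generalized scaling function is $f=a-\ell$. The one-loop term was found in [2] and the two-loop term by Gromov [3]. At small $\ell$ they read

$$a_1=-\log8+\ell^2\left(\tfrac32-2\log\ell\right)+\ell^4\left(\log\ell-\tfrac{\log8}8-\tfrac1{16}\right)+\dots,\tag{1.2}$$

$$\begin{aligned}a_2={}&-C+\ell^2\left(8\log^2\ell-6\log\ell-\tfrac{\log8}2+\tfrac{11}4\right)\\&+\ell^4\left(-6\log^2\ell+\left(\log8-\tfrac76\right)\log\ell-\tfrac{\log^28}8+\tfrac{11\log8}{24}-\tfrac{233}{576}+\tfrac{3C}{32}\right)+\dots,\end{aligned}\tag{1.3}$$

where $C$ is Catalan's constant. Worldsheet computations confirm these terms [4,5]. In [3] the finiteness of $a_2(0)$ comes from a cancellation of poles up to $1/\ell^6$.

Volin [6] set up a recursion in rapidity space, starting from the Freyhult–Rej–Staudacher (FRS) equation [7]. From two loops on it needs a separate analysis near the branch points, which he carried out at two loops.

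Three parts of $a$ are known to all loops:

- The $\ell^0$ term is the cusp anomalous dimension [8,9].
- The $\ell^2$ term is the energy of the $O(6)$ sigma model [10–13].
- The leading logarithms were found in [3], under an assumption about higher orders, and from diagrams in [5].

In this paper we solve the expansion at all loops and all orders in $\ell$. The solution is the recursion (4.7)–(4.9), in which each coefficient follows from finitely many linear equations. We show that

$$a_n(\ell)=\sum_{k=0}^n a_{n,k}(\ell^2)\log^k\ell,\qquad a_{n,k}(0)=0\quad(k\ge1),\tag{1.4}$$

where all $a_{n,k}$ are analytic in one disc around the origin. Their Taylor coefficients are rational polynomials of weight at most $n-k$ in $\log2$, the odd values $\zeta(3),\zeta(5),\dots$ and the even Dirichlet values $\beta(2)=C,\beta(4),\dots$. The all-loop $\ell^4$ term is (5.5), and its expansion through four loops is (5.8).

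The difficulty at fixed $\ell$ is that the FRS equation has two kinds of endpoints: the branch points $\pm2g$ and the Fermi points $\pm B$ of the holes. Our new ingredient is an exact solution of the problem that contains $2g$ and $B$ together. After this step we can match edge and bulk solutions, as was done for a single interval in [8,13].

As in [6,8], we take for granted that the FRS solution exists and can be expanded in $1/\sqrt\lambda$ at fixed rescaled Fourier variable $gt$. We derive the coefficients of that expansion and do not bound its remainders.

In Sec. 2 we write the FRS equation in matrix form, and in Sec. 3 we factorize it. Sec. 4 derives the recursion, Sec. 5 the $\ell^4$ term and Sec. 6 the logarithms. We conclude in Sec. 7. The appendices contain integral representations, the convergence proof and intermediate expansions.

## 2. FRS equation as a Wiener–Hopf problem

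Let $g=\sqrt\lambda/4\pi$ and $j=J/\log S=4g\ell$. We use the FRS equation in the form given by Basso and Korchemsky [11]. From their functions $\gamma_\pm,\gamma_{\rm h}$ we build

$$v_1=4g\gamma_+(2gt)-jJ_0(2gt),\qquad v_2=4g\gamma_-(2gt),\qquad v_3=8\gamma_{\rm h}(t).$$

These functions are entire. The function $v_2$ is odd, and $v_1,v_3$ are even. The Fourier transforms of $v_{1,2}$ live on $[-2g,2g]$, with inverse square root singularities at the ends. That of $v_3$ is the hole density, which lives on $[-B,B]$ and is finite at the ends.

For $t>0$ define

$$G=Kv,\qquad K=\frac1{1-r^2}\begin{pmatrix}1&-r^2&r\\r^2&1&r\\r&r&1\end{pmatrix},\qquad r=e^{-t/2}.\tag{2.1}$$

We sum eqs. (30), (34) of [11] with the Jacobi–Anger formula, using $\int_0^\infty J_0J_{2n}\,dt/t=0$, and Fourier transform their eq. (35). This gives

$$\int_0^\infty\! G_1\sin ut\,dt=0,\qquad\int_0^\infty\! G_2\cos ut\,dt=2,\qquad\int_0^\infty\! G_3\cos ut\,dt=2.\tag{2.2}$$

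The first two equations hold for $|u|<2g$, and the last for $|u|<B$. Their eqs. (23), (24) become

$$v_3(0)=-v_1(0)=j,\qquad 2v_2'(0)+j=4ga.\tag{2.3}$$

We extend $G_1$ to $t<0$ as an odd function and $G_{2,3}$ as even ones, which also defines $K$ there. Put

$$t=2\pi is,\qquad G_\pm=G_2\mp iG_1,\qquad V_\pm=v_2\mp iv_1.$$

By (2.2), the Fourier transforms of $G_\pm$ and $G_3$ equal $2/\pi$ on their intervals. Subtract this constant, and let $R_\pm,R_3$ be the contributions of the half-lines to the right of the intervals. For $t\neq0$,

$$G_\pm=R_\pm(s)+R_\mp(-s),\qquad G_3=R_3(s)+R_3(-s).$$

The $R$'s are analytic for ${\rm Re}\,s>0$, and each behaves as $-1/(\pi^2s)$ at the origin. At infinity

$$R_\pm=O(s^{-1/2}e^{-\sqrt\lambda s}),\qquad R_3=O(s^{-1}e^{-2\pi Bs}).\tag{2.4}$$

Next we diagonalize $K$, essentially as in [11,14]. Introduce

$$c_\pm=\cos\pi\left(s\mp\tfrac14\right),\qquad d_\pm=\frac1{2\sqrt2\,c_\pm},\qquad\omega^\mu=\frac{(-s)^\mu}{s^\mu}=e^{i\pi\mu\,{\rm sgn}\,t}.$$

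For either sign of $t$, eq. (2.1) is equivalent to

$$\begin{aligned}G_\pm&=-i\,\omega^{\pm1/4}\frac{c_\pm}{\sin\pi s}\,(V_\pm\mp2id_\pm v_3),\\G_0&\equiv G_3-d_+G_+-d_-G_-=\omega^{s+1/2}\frac{\sin\pi s}{\cos2\pi s}\,v_3.\end{aligned}\tag{2.5}$$

The function $R_0=R_3-d_+R_+-d_-R_-$ satisfies $G_0=R_0(s)+R_0(-s)$ and has no pole at $s=0$. From (2.3),

$$G_\pm\simeq\omega^{\pm1/4}\,\frac{4ga}{\sqrt2},\qquad G_0\simeq\omega^{1/2}\,\pi js\qquad(s\to0).\tag{2.6}$$

The three channels of (2.5) are still coupled, because $d_\pm$ have poles and $B\ne2g$.

## 3. Exact factorization

We parametrize the Fermi point by $w>0$:

$$2\pi B=\sqrt\lambda+x,\qquad x=1+w+\log w,\qquad z=sw.\tag{3.1}$$

Let $\kappa_\pm=\pm\frac14$ and $\kappa_0=s+\frac12$. For a polynomial $P$ of degree at most two define

$$F_k=\sum_{\kappa=\kappa_k,\kappa_k+1,\dots}\frac{P(\kappa)h(\kappa)\,z^\kappa}{\Gamma(\kappa+\frac12-s)},\qquad h(\kappa)=\frac{\Gamma(\kappa-\frac12)\Gamma(\kappa+\frac12)}{\Gamma(\kappa+\frac34)\Gamma(\kappa+\frac54)}.\tag{3.2}$$

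For $P=1$ these are the three solutions of the ${}_2F_2$ equation

$$\left(\theta^2-\tfrac1{16}\right)\left(\theta-\tfrac12-s\right)F=z\left(\theta^2-\tfrac14\right)F,\qquad\theta=z\partial_z.\tag{3.3}$$

Our central object is

$$Z(s)=\frac{e^{\sqrt\lambda s}}{\Gamma(1+s)}\left(d_+F_+R_++d_-F_-R_-+F_0R_0\right).\tag{3.4}$$

We now show the following, for any coupling and any $B\ge2g$.

*The function $Z$ is analytic off the negative real axis. It is the sum of a function that is $O(1/s)$ in the left half-plane and analytic there, and a term that is $O(e^{2\sqrt\lambda s})$ away from the integers. In the right half-plane it is $O(1/s)$.*

Write $Z[G]$ for the linear form (3.4) evaluated on any vector $G$, so that $Z=Z[R]$. It has two other representations. The definition of the $0$ component gives

$$Z[G]=\frac{e^{\sqrt\lambda s}}{\Gamma(1+s)}\Big(\sum_\pm d_\pm(F_\pm-F_0)\,G_\pm+F_0\,G_3\Big).\tag{3.5}$$

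With $\tilde F_k=\omega^{\kappa_k}F_k$, eq. (2.5) gives, for any vector $v$,

$$Z[Kv]=\frac{\Gamma(-s)e^{\sqrt\lambda s}}{2\pi}\Big(\frac i{\sqrt2}\sum_\pm\tilde F_\pm V_\pm-I\,v_3\Big),\qquad I=\frac{2\sin^2\pi s}{\cos2\pi s}\tilde F_0-\frac{\tilde F_+}{2c_+}+\frac{\tilde F_-}{2c_-}.\tag{3.6}$$

In Appendix A we write all these coefficients as Laplace integrals. Those in (3.5) are analytic for ${\rm Re}\,s>0$, and those in (3.6) for ${\rm Re}\,s<0$. At large $s$,

$$\begin{aligned}&\frac{d_\pm(F_\pm-F_0)}{\Gamma(1+s)}=O(s^{-1/2}),&&\frac{F_0}{\Gamma(1+s)}=O(e^{sx}),&&{\rm Re}\,s\ge0,\\&\Gamma(-s)\tilde F_\pm=O(s^{-1/2}),&&\Gamma(-s)I=O(e^{sx}),&&{\rm Re}\,s\le0.\end{aligned}\tag{3.7}$$

The exponent $x$ is what requires the parametrization (3.1). For $P=1,\kappa,\kappa^2$, eqs. (3.5) and (3.6) are the three rows of a matrix Wiener–Hopf factorization.

In the right half-plane the claim follows from (2.4), (3.5) and (3.7).

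On the imaginary axis write $R=Kv-R^{\rm left}$, where $R^{\rm left}_\pm=R_\mp(-s)$ and $R^{\rm left}_3=R_3(-s)$. By (3.6), (3.7) and the supports of the Fourier transforms of $v$, the term $Z[Kv]$ is analytic and $O(1/s)$ in the left half-plane.

For the other term we apply (3.6) to the vector $K^{-1}R^{\rm left}$. Since $\det K=1/(1-r^2)$, the matrix $K^{-1}$ continues to each of the two left quadrants with poles only at integer $s$. It is bounded away from these poles, and its off-diagonal entries decay at large $|{\rm Im}\,s|$. By (2.4) this term is $O(e^{2\sqrt\lambda s})$ and vanishes at infinity, which completes the argument.

Thus $Z$ is a Cauchy integral around the negative axis, with a density that decays like $e^{2\sqrt\lambda s}$. Its expansion at large $\sqrt\lambda\,s$ contains only negative powers of $s$.

## 4. Strong coupling expansion

### 4.1 Solution near the origin

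Define

$$\Lambda=\sqrt\lambda-\log8,\qquad\hat a=\frac{\sqrt\lambda}\Lambda\,a,\qquad\hat\ell=\frac{\sqrt\lambda}\Lambda\,\ell,\qquad\epsilon^2=\frac w{2\Lambda}.$$

The shift by $\log8$ is the one found for the cusp in [8]. We also introduce a running coupling $b$ by

$$b+\log(b/\Lambda)=\sqrt\lambda+1+2\log4\epsilon.\tag{4.1}$$

A similar coupling removes the logarithms in the $O(N)$ model [15].

Put $X_\pm=X=2\Lambda s$ and $X_0=2bs$, and let $\mu_+=\frac14$, $\mu_-=\frac34$, $\mu_0=\frac12+s$. Let $k\to\bar k$ exchange $+$ with $-$ and fix $0$. By (2.5),

$$R_k(s)+R_{\bar k}(-s)=\omega^{\mu_k}\times\left(\text{function analytic in }|s|<\tfrac14\right).\tag{4.2}$$

We solve (4.2) with Tricomi functions, which were used for the cusp in [14]:

$$u_\mu(X)=e^{-X/2}\Gamma(\mu)U(\mu,2,X)=e^{-X/2}\Gamma(\mu)X^{-\mu}S_\mu(X),\qquad S_\mu\sim\sum_{n\ge0}\frac{(\mu)_n(\mu-1)_n}{n!\,(-X)^n}.$$

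They obey the connection and Wronskian formulas

$$\begin{gathered}u_\mu(X)+u_{2-\mu}(-X)=\omega^\mu\,\Gamma(\mu)\Gamma(2-\mu)\,e^{-X/2}{}_1F_1(\mu;2;X),\\u_\mu(X)u_{1-\mu}(-X)-u_{\mu+1}(X)u_{2-\mu}(-X)=-\frac{\pi\,\omega^\mu}{X\sin\pi\mu}.\end{gathered}\tag{4.3}$$

So $(u_\mu(X),u_{2-\mu}(-X))$ and $(u_{\mu+1}(X),u_{1-\mu}(-X))$ are independent solutions of (4.2).

Expand $(R_k(s),R_{\bar k}(-s))$ in this basis by Cramer's rule. Using (4.2), each numerator divided by $\omega^{\mu_k}$ can be written with functions analytic in either half-disc. It is therefore single valued, with at most a simple pole at the origin. The Wronskian cancels that pole, so

$$R_k=\Pi_k(s)\,u_{\mu_k}(X_k)+\Pi_{\bar k}(-s)\,u_{\mu_k+1}(X_k),\tag{4.4}$$

with $\Pi_k$ analytic in $|s|<\frac14$.

Near the origin $u_\mu\simeq1/X$. The residues of $R_k$, together with (2.6) and (4.3), then give at $s=0$

$$\Pi_++\Pi_-=-\frac{2\Lambda}{\pi^2},\qquad3\Pi_+-\Pi_-=\frac{8ga}\pi,\qquad\Pi_0=0,\qquad\Pi_0'=j.\tag{4.5}$$

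### 4.2 Algebraic equations

We insert (4.4) into (3.4). The factors $s^{\kappa_k}$ cancel the fractional powers in $X_k^{-\mu_k}$. In the $0$ channel, (4.1) turns $(w/2b)^se^{(\sqrt\lambda-b)s}$ into $(16e)^{-s}$, so no logarithm is left. The remaining Gamma functions are, up to constants and powers of $s$,

$$\hat E_\pm=\frac{8^s\,\Gamma(\mu_\pm+s)}{\Gamma(\mu_\pm)\Gamma(1+s)},\qquad\hat E_0=\frac{\sqrt\pi\,\Gamma(1+2s)}{(16e)^s\,\Gamma(\frac12+2s)}.$$

We absorb their symmetric part $e_k=(\hat E_k(s)\hat E_{\bar k}(-s))^{1/2}$ into the unknowns. With a normalization constant $\mathcal N$, set

$$\Pi_\pm=\mathcal N\,\frac{p_\pm(s)}{e_\pm},\qquad\Pi_0=-\pi\mathcal N\sqrt{\frac{b\epsilon}\Lambda}\;\frac{s\,p_0(s)}{e_0}.$$

What remains is $E_k=\hat E_k/e_k$, where

$$\begin{aligned}\log E_\pm&=\pm\sum_{n=2,4,\dots}\frac{4^n\beta(n)}{2n}s^n-\sum_{n=3,5,\dots}\frac{4^n-2^n-2}{2n}\zeta(n)s^n,\\\log E_0&=-s+\sum_{n=3,5,\dots}\frac{2^n(2^n-2)}n\zeta(n)s^n.\end{aligned}\tag{4.6}$$

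The result is $Z=-\frac23\mathcal N\sqrt{2\pi/\epsilon}\;\mathbb F[P]$. With $z=\epsilon^2X$, $\eta_\pm=1$ and $\eta_0=-1$,

$$\begin{aligned}\mathbb F[P]&=6\epsilon\,\Phi_+\mathcal F_{1/4}+\frac{\Phi_-}X\,\mathcal F_{-1/4}+\frac{12\epsilon^2\,\Phi_0}{(1+4s)(3+4s)}\,\mathcal F_{s+1/2},\\\mathcal F_\kappa&=\sum_{n\ge0}P(\kappa+n)\frac{(\kappa-\frac12)_n(\kappa+\frac12)_n\,z^n}{(\kappa+\frac34)_n(\kappa+\frac54)_n(\kappa+\frac12-s)_n},\\\Phi_k&=E_k(s)\Big[p_k(s)S_{\mu_k}(X_k)+\eta_k\frac{\mu_k}{X_k}\,p_{\bar k}(-s)S_{\mu_k+1}(X_k)\Big].\end{aligned}\tag{4.7}$$

We now expand in $1/\Lambda$ at fixed $X$, $\epsilon$ and $b/\Lambda$. At each order $Z$ is a Cauchy integral with a density decaying like $e^X$. Solving (4.7) for $p_k$ with the three choices of $P$ shows that the $p_k$ are entire, of exponential type $O(\epsilon^2)$. We take $\epsilon$ small enough for this type to be less than one.

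Each term of (4.7) is then such an entire function $\varphi$ times a constant or a Cauchy integral $\int\varrho(X')dX'/(X-X')$ of the same kind. Write

$$\varphi(X)=\varphi(X')+\big(\varphi(X)-\varphi(X')\big)$$

under the integral. The first piece gives a Cauchy integral. The second gives an entire function, whose Taylor series is the part with non-negative powers in the formal product of the two series. We denote this part by $[\;\cdot\;]_+$. The result of Sec. 3 therefore says that $[\mathbb F[P]]_+=0$.

A convenient basis of polynomials is

$$P_+=-8\left(\kappa+\tfrac14\right)\left(\kappa-\tfrac12\right),\qquad P_-=\tfrac83\left(\kappa-\tfrac14\right)\left(\kappa-\tfrac12\right),\qquad P_0=\tfrac{16}3\left(\kappa^2-\tfrac1{16}\right).$$

After fixing $\mathcal N$ we arrive at our main equations,

$$\big[\mathbb F[P_+]\big]_+=0,\qquad\big[X\,\mathbb F[P_-]\big]_+=1,\qquad\big[\mathbb F[P_0]\big]_+=0.\tag{4.8}$$

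By (4.5), their solution determines the scaling function parametrically:

$$\hat a=\frac{p_--3p_+}{p_-+p_+}\bigg|_{s=0},\qquad y\equiv\frac{\Lambda\hat\ell^2}b=\frac{4\epsilon\,p_0^2}{(p_-+p_+)^2}\bigg|_{s=0}.\tag{4.9}$$

### 4.3 Solving the recursion

Divide the first equation in (4.8) by $6\epsilon$ and the last by $4\epsilon^2$. Write $\doteq$ for equality of the parts $[\;\cdot\;]_+$. Then

$$\begin{aligned}\Phi_++\frac\epsilon2\frac{\Phi_-}{1-4s}-\frac{4\epsilon s\,\Phi_0}{1+4s}+\frac{9\epsilon^2}2\frac{X\Phi_+}{3-4s}+O(\epsilon^3)&\doteq0,\\\Phi_--\frac{\epsilon^2}2\frac{X\Phi_-}{1-4s}+\frac{8\epsilon^2Xs\,\Phi_0}{3+4s}+O(\epsilon^3)&\doteq1,\\\Phi_0-\frac{\Phi_-}{1-4s}-\frac{6\epsilon X\Phi_+}{3-4s}+O(\epsilon^2)&\doteq0.\end{aligned}\tag{4.10}$$

At each order in $\epsilon$ and $1/\Lambda$, the full equations have coefficients polynomial in $X$. At leading order the map $p\to[\Phi]_+$ is triangular on polynomials in $X$, with unit diagonal. Hence the $p_k$ are polynomials at every order, and they are determined uniquely by lower orders.

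The first step gives $p_-=p_0=1$ and $p_+=-\epsilon/2$. So $y=4\epsilon$ and $\hat a=1+y/2$ to this order.

In Appendix B we prove that, at each order in $1/\Lambda$, the series in $\epsilon$ converges. The radius does not depend on the order, and the sum is analytic in $b/\Lambda$ near $1$.

## 5. The $\ell^4$ term

### 5.1 All loops

We solve (4.10) without expanding in $1/\Lambda$, in terms of solutions of the decoupled channels.

Let $N(s)=1+O(1/s)$ be the $2\times2$ matrix whose columns have the form $(\Phi_+(s),\Phi_-(-s))$. By (4.3), $\det N=1$. Let $D_1$ and $D_0$ be the values of $p_+(0)+p_-(0)$ for its first and second columns. The second column solves the $\epsilon=0$ problem and gives $\hat a_{\rm cusp}$. We need

$$m=N_{22},\qquad m'=N_{21},\qquad m''=\tfrac14\left(N_{22}\partial_sN_{21}-N_{21}\partial_sN_{22}\right)$$

at $s=-\frac14$, and also $m_3=6\Lambda N_{12}(\frac34)$. All of these are series in $1/\Lambda$.

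Let $\psi$ and $\tilde\psi$ be the series $1+O(1/s)$ of the form $\Phi_0$, with $\eta_0=-1$ and $\eta_0=+1$ respectively. By (4.3), $\psi(s)\tilde\psi(-s)+\tilde\psi(s)\psi(-s)=2$. Let $\varpi$ be the value of $p_0(0)$ for $\psi$, and put $\psi_n=\psi(-n/4)$ and $\tilde\psi_n=\tilde\psi(-n/4)$. Then

$$\mathcal G_n(s)=\frac{n\tilde\psi_n\psi(s)+4s\,\psi_n\tilde\psi(s)}{n^2-16s^2}\tag{5.1}$$

is the series of the form $\Phi_0$ with $\mathcal G_n\doteq1/(n-4s)$. It has $p_0(0)=\varpi\tilde\psi_n/n$. The values $\mathcal G_{nl}=\mathcal G_n(-l/4)$ are symmetric in $n,l$.

Write $(\Phi_+(s),\Phi_-(-s))^T=N(s)\,q(s)$, where $q$ is a power series. We use two rules:

- If $H$ has no positive powers, then $H(s)/(\sigma-s)\doteq H(\sigma)/(\sigma-s)$.
- A source $\mathbf e/(\sigma-s)$ in the $\pm$ channels contributes $N(\sigma)^{-1}\mathbf e/(\sigma-s)$ to $q$.

At order $\epsilon^0$ we have $q=(0,1)^T$ and $\Phi_0=m\mathcal G_1$. In the next two orders the poles at $s=\frac14,\frac34$ cancel in (4.10), leaving

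$$\Phi_+\doteq-\frac{\epsilon\,\Phi_0(-\frac14)}{1+4s},\qquad\Phi_-\doteq1+O(\epsilon^2)\,{\rm const}-\frac{9\epsilon^2\Lambda\,m\,\mathcal G_{13}}{3+4s}.$$

Therefore

$$\begin{aligned}\Phi_0&=m(1-\epsilon m''\mathcal G_{11})\,\mathcal G_1+\tfrac32\epsilon\,m_3\,\mathcal G_3+O(\epsilon^2),\\q_1(0)&=-\epsilon m^2\mathcal G_{11}+\epsilon^2\left(m^2m''\mathcal G_{11}^2-mm_3\mathcal G_{13}\right)+O(\epsilon^3),\\q_2(0)&=1+\epsilon\,mm'\mathcal G_{11}+O(\epsilon^2).\end{aligned}\tag{5.2}$$

In (4.9) we have $p_++p_-=D_1q_1+D_0q_2$ and $\hat a=\hat a_{\rm cusp}-4q_1/\big(D_0(p_++p_-)\big)$. The data of the $\pm$ channels enter only through

$$\nu=\frac m{D_0},\qquad\tau=D_0D_1-\frac{D_0^2\,(m''+mm')}{m^2},\qquad\chi=\frac{D_0^2\,m_3}{m^3}.$$

Indeed, with $\bar y=y/(\varpi\tilde\psi_1)^2$, eliminating $\epsilon$ gives

$$\hat a=\hat a_{\rm cusp}+\mathcal G_{11}\bar y+\frac{\bar y^2}4\Big[\chi\Big(\mathcal G_{13}-\mathcal G_{11}\frac{\tilde\psi_3}{\tilde\psi_1}\Big)-\tau\mathcal G_{11}^2\Big]+O(\bar y^3).\tag{5.3}$$

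Put $L=4\log\hat\ell+\log8-1$ and $\Omega(b)=b+3\log b+4\log(\varpi\tilde\psi_1)$. Eq. (4.1) becomes

$$\Omega(b)=\Lambda+3\log\Lambda+L+2-4\log\nu-\frac{\bar y}2\Big(2\tau\mathcal G_{11}+\chi\frac{\tilde\psi_3}{\tilde\psi_1}\Big)+O(\bar y^2).\tag{5.4}$$

We move the last term of (5.4) into (5.3) by Taylor expansion and use the identity (C.3). This gives the all-loop formula

$$\hat a=\hat a_{\rm cusp}+\frac{\Lambda\hat\ell^2}2\,\mathcal E-\frac{\Lambda^2\hat\ell^4}{16}\left(\tau\,\mathcal T+\chi\,\mathcal Q\right)+O(\hat\ell^6),\tag{5.5}$$

$$\mathcal E=\frac{2\mathcal G_{11}}{b\varpi^2\tilde\psi_1^2},\qquad\mathcal T=\mathcal E\,(\mathcal E+4\partial_\Omega\mathcal E),\qquad\mathcal Q=\frac{\psi_1\tilde\psi_3+\tilde\psi_1\psi_3}{2b^2\varpi^4\tilde\psi_1^4}.$$

Here $b$ solves (5.4) with $\bar y=0$.

The function $\mathcal E$ is the $O(6)$ energy divided by the squared density, and $\mathcal T$ is proportional to the energy times the pressure. The function $\mathcal Q$ comes from the spin-three charge. The leading four-derivative corrections to the $O(6)$ action were derived from the string in [16].

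### 5.2 Four loops

Define $A$ by $A+3\log A=\Omega-2$, that is,

$$A+3\log(A/\Lambda)=\Lambda+L-4\log\nu.$$

With $\zeta_3=\zeta(3)$ and $\beta_4=\beta(4)$, Appendix C gives

$$\begin{aligned}A\,\mathcal E&=1+\frac2A+\frac2{A^2}+\frac{\frac{29}4-6\zeta_3}{A^3}+\frac{\frac{499}{12}+2\zeta_3}{A^4}+\dots,\\A^2\mathcal T&=1-\frac4{A^2}-\frac{\frac{11}2+12\zeta_3}{A^3}+\frac{100\zeta_3-\frac{149}6}{A^4}+\dots,\\A^2\mathcal Q&=1+\frac4{3A}+\frac2{3A^2}+\frac{\frac{53}{18}-12\zeta_3}{A^3}+\frac{\frac{256}{27}+72\zeta_3}{A^4}+\dots,\end{aligned}\tag{5.6}$$

and

$$\begin{aligned}\log\nu={}&\frac3{8\Lambda}+\frac{2C-9}{16\Lambda^2}+\frac{\frac{57}{32}-\frac34C-\frac{81}{128}\zeta_3}{\Lambda^3}+\dots,\\\tau={}&1-\frac3\Lambda+\frac{\frac{27}2-2C}{\Lambda^2}+\frac{-\frac{171}2+21C+\frac{189}{32}\zeta_3}{\Lambda^3}\\&+\frac{\frac{5715}8-216C-81\zeta_3-33\beta_4+18C^2}{\Lambda^4}+\dots,\\\chi={}&1-\frac4{3\Lambda}+\frac{\frac{11}4+\frac C2}{\Lambda^2}+\frac{-\frac{17}2+\frac C3+\frac{135}{32}\zeta_3}{\Lambda^3}\\&+\frac{\frac{923}{24}-\frac{39}4C-\frac{1197}{64}\zeta_3+\frac{183}{16}\beta_4+\frac{89}8C^2}{\Lambda^4}+\dots.\end{aligned}\tag{5.7}$$

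The $\hat\ell^4$ term of $\hat a$ is then $-\frac{\hat\ell^4}{16}\sum_ns_n\Lambda^{-n}$, with

$$\begin{aligned}s_0={}&2,\qquad s_1=-4L-3,\qquad s_2=6L^2+\tfrac{50}3L+\tfrac{617}{36}-\tfrac32C,\\s_3={}&-8L^3-47L^2+\left(3C-\tfrac{491}6\right)L-\tfrac{1042}9+24C-\tfrac{111}8\zeta_3,\\s_4={}&10L^4+98L^3+\left(\tfrac{1175}4-\tfrac92C\right)L^2+\left(\tfrac{3029}6-\tfrac{179}3C+\tfrac{399}4\zeta_3\right)L\\&+\tfrac{31025}{36}-\tfrac{8705}{36}C+\tfrac{7667}{64}\zeta_3-\tfrac{345}{16}\beta_4+\tfrac{233}8C^2.\end{aligned}\tag{5.8}$$

Three checks are available.

- Returning to $\sqrt\lambda$ and $\ell$, eq. (5.5) reproduces every term of (1.2) and (1.3), including $-\frac{233}{576}+\frac{3C}{32}$.
- The first line of (5.6) agrees with the four-loop $O(6)$ energy of [13], with $\alpha=4/A$.
- The $\epsilon=0$ solution gives $\hat a_{\rm cusp}=1-C/\Lambda^2-27\zeta_3/(32\Lambda^3)-(\frac{21}4\beta_4+2C^2)/\Lambda^4+\dots$, as in [8].

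## 6. Logarithms to all orders

We now derive (1.4). The second relation in (4.9) begins as $y=4\epsilon$, so it can be inverted. By Sec. 4.3, at each order in $1/\Lambda$ both $\hat a$ and $\log(4\epsilon/y)$ are analytic in $(y,b/\Lambda)$ near $(0,1)$. The only logarithm of $\ell$ is the one in (4.1), which reads

$$b+3\log(b/\Lambda)=\sqrt\lambda+1+4\log\hat\ell+2\log(4\epsilon/y).\tag{6.1}$$

Each power of $\log\ell$ thus enters $b/\Lambda$ with a factor $1/\sqrt\lambda$. At $y=0$ the dependence on $b$ drops out of $\hat a$. This proves (1.4), and in particular the absence of poles at $\ell=0$ at every loop order.

The coefficients of (4.7) are rational apart from those in (4.6). There a constant of weight $n$ multiplies $s^n=O(\Lambda^{-n})$, while $\log2$ enters only through $\Lambda$. This proves the statement about weights in Sec. 1.

Eqs. (4.8) and (6.1) give every tower of logarithms, since the $k$-th subleading tower needs only $k$ orders in $1/\Lambda$ at fixed $b/\Lambda$.

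For the leading tower we set $s=0$ at fixed $X$. Then $\mathcal F_{1/2}=P(\frac12)$, so $\Phi_0$ drops out of the first two equations in (4.8), and $p_\pm$ do not depend on $b$. The series (4.7) also satisfy

$$\mathbb F[P_0]-\tfrac{16}3z\,\mathbb F\left[\kappa-\tfrac12\right]=4\epsilon^2\Phi_0\qquad(s=0).$$

It follows that $[\Phi_0]_+$, and hence $p_0$, is a constant independent of $b$. So $\hat a$ depends on $y$ alone, and the classical result at $b=\Lambda$ fixes it to be $\sqrt{1+y}$. This is the formula of [3,5],

$$a_{LL}=\sqrt{1+\frac{\ell^2}{1+4\log\ell/\sqrt\lambda}}\,,$$

now obtained without the assumption made in [3].

For the next tower we keep the first order in $1/\Lambda$. Normalizing $p_-(0)=1$, the recursion gives

$$\begin{aligned}p_+(0)&=-\frac\epsilon2-\frac{\epsilon^2}4+\frac{\epsilon^3}8+\frac{-\frac34\epsilon+\frac{17}{12}\epsilon^2+\frac{269}{240}\epsilon^3}{2\Lambda}-\frac{\epsilon+\frac13\epsilon^2-\frac{17}{60}\epsilon^3}{2b}+\frac{3\Lambda\epsilon^3}{5b^2}+O(\epsilon^4),\\p_0(0)&=1+\frac\epsilon2+\frac{\frac34-\frac{77}{24}\epsilon-\frac{109}{40}\epsilon^2}{2\Lambda}-\frac{3+\frac12\epsilon+\frac25\epsilon^2}{2b}-\frac{\Lambda\epsilon^2}{b^2}+O(\epsilon^3).\end{aligned}$$

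Therefore

$$\hat a=\sqrt{1+y}+\frac{13(y^2-y^3)}{48\Lambda}+\frac{2y-\frac{13}{12}y^2+\frac{413}{480}y^3}b+\frac{\Lambda y^3}{40b^2}+O\Big(\frac{y^4}\Lambda,\frac1{\Lambda^2}\Big).\tag{6.2}$$

Here $b$ solves (6.1) with $2\log(4\epsilon/y)=-y+\frac7{16}y^2+\dots$.

Eq. (6.2) resums all next-to-leading logarithms through $\ell^6$. At one loop it gives the term $\ell^6(\frac{\log8}8-\frac1{24})$, in agreement with [2]. At two loops it gives $\ell^6(\frac{26}{15}-\frac32\log8)\log\ell$. This agrees with the expansions in Appendix B of [3] inserted into its two-loop formula. The summary formula in the conclusions of [3] prints $\frac{26}{15}$ with the opposite sign.

## 7. Conclusions

We factorized the FRS equation exactly and reduced its strong coupling expansion to the equations (4.8). They determine every loop order of the generalized scaling function, to every order in $\ell$. The cancellation of poles observed at two loops in [3] is built into these equations, because the endpoints $2g$ and $B$ are treated together.

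Our $a_n(\ell)$ are convergent series, not closed expressions, and we have not computed their radius of convergence. They fix $a_n$ for all $\ell>0$ if it is analytic there, as argued in [6].

The factorization of Sec. 3 holds at finite coupling. It should therefore also give access to the exponentially small corrections at fixed $\ell$, which are known for $\ell=0$ [9,14].

## Appendix A: Integral representations

It suffices to take $P=1$, since a general $P$ acts as $P(w\partial_w)$. Define

$$\phi(\xi)=\xi^{-1/2}(1-\xi)\,{}_2F_1\left(\tfrac14,\tfrac34;2;1-\xi\right),\qquad H_\pm(\xi)=\sum_{n\ge0}(-1)^nh(\kappa_\pm+n)\,\xi^{\kappa_\pm+n}.$$

The $H_\pm$ are Gauss functions. They are analytic off the negative axis and $O(\xi^{1/2})$ at infinity. Euler's integral gives

$$\int_0^1\xi^{\kappa-1}\phi\,d\xi=h(\kappa),\qquad\int_1^\infty\xi^{\kappa-1}\phi\,d\xi=-\frac{2\cos^2\pi\kappa}{\cos2\pi\kappa}\,h(\kappa),\tag{A.1}$$

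for ${\rm Re}\,\kappa>\frac12$ and ${\rm Re}\,\kappa<-\frac14$ respectively.

For ${\rm Re}\,s>0$ we have

$$F_0=\int_0^1\frac{d\xi}\xi\,\phi(\xi)\,(\xi z)^{s+\frac12}e^{\xi z},\qquad\frac{F_\pm-F_0}{c_\pm}=\frac{s^{s+\frac12}}\pi\int_0^\infty d\xi\,\xi^{s-\frac12}e^{-s\xi}H_\pm(w/\xi).\tag{A.2}$$

The first formula follows by expanding the exponential. For the second, insert the Mellin–Barnes representation of $H_\pm$ and integrate over $\xi$. The result is

$$-\int\frac{d\kappa}{2\pi i}\,\frac{h(\kappa)\,z^\kappa\,\Gamma(s+\frac12-\kappa)}{\sin\pi(\kappa-\kappa_\pm)},$$

with the poles of $h$ to the left of the contour. The poles at $\kappa_\pm+n$ and $\kappa_0+n$ give $F_\pm/c_\pm$ and $-F_0/c_\pm$.

For ${\rm Re}\,s<0$ we have

$$I=\int_1^\infty\frac{d\xi}\xi\,\phi(\xi)\,(-\xi z)^{s+\frac12}e^{\xi z},\qquad\tilde F_\pm=(-s)^{s+\frac12}\int\frac{d\xi}{2\pi i}\,\xi^{s-\frac12}e^{-s\xi}H_\pm(w/\xi).\tag{A.3}$$

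By (A.1), the first integral equals

$$-\int\frac{d\kappa}{2\pi i}\,\Gamma\left(s+\tfrac12-\kappa\right)(-z)^\kappa\,\frac{2\cos^2\pi\kappa}{\cos2\pi\kappa}\,h(\kappa).$$

Its three series of poles give the three terms of $I$ in (3.6). The second integral is Hankel's formula for $1/\Gamma$, applied term by term. Its contour can be deformed to $\xi=\vartheta e^{i\vartheta}/\sin\vartheta$ with $|\vartheta|<\pi$, on which $\xi-\log\xi$ is real and at most $1$.

In all four integrals the exponent is $s$ times a real function. The usual endpoint and saddle estimates therefore hold up to the imaginary axis, after an integration by parts in the tails.

In the integrals with $H_\pm$, the saddle $\xi=1$ contributes $O(s^{-1/2}e^{-s})$. In those with $\phi$, the exponential at the endpoint $\xi=1$ is $e^{s(w+\log w)}$. Since $\phi(1)=0$, it is multiplied by $O(s^{-2})$, and by $O(1)$ after two derivatives $w\partial_w$. Stirling's formula now gives (3.7).

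## Appendix B: Convergence

Write the equations (4.8), normalized as in (4.10), as $[Y\Phi]_+=\mathbf e$ with $\mathbf e=(0,1,0)^T$. The Wronskian of (3.3) gives $\det Y=e^z$. So at each order in $1/\Lambda$, both $Y$ and $Y^{-1}$ are entire in $X$, of type $O(\epsilon^2)$. At leading order $Y$ is a constant matrix plus $O(\epsilon)$. With $[\Phi]_-=\Phi-[\Phi]_+$, the equations become

$$[\Phi]_++Y^{-1}\big[Y[\Phi]_-\big]_+=Y^{-1}\mathbf e.\tag{B.1}$$

For $p=\sum p_nX^n$ use the norms

$$\|p\|_\rho=\sum_n|p_n|\,n!\,\rho^{-n},\qquad\|pp'\|_{\rho+\rho'}\le\|p\|_\rho\,\|p'\|_{\rho'}.$$

Let $|b/\Lambda-1|<\frac14$. All the series $S=\sum S_nX^{-n}$ that occur in (4.7), and their derivatives in $\mu$, satisfy $|S_n|\le c\,2^nn!$.

From $n!\,l!\le(n+l)!\le2^{n+l}n!\,l!$ we get two bounds for $\rho\le\frac14$:

$$\big\|[Sp]_+-S_0p\big\|_\rho\le c\sum_{n\ge1}(2\rho)^n\,\|p\|_\rho,\qquad\big|\text{coefficient of }X^{-n}\text{ in }Sp\big|\le c\,4^nn!\,\|p\|_\rho.$$

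At leading order in $1/\Lambda$, the first bound gives $[\Phi]_+=(1+O(\rho))p$. The second gives $\|[Y[\Phi]_-]_+\|_{\rho/2}=O(\epsilon)\|p\|_\rho$, because the constant part of $Y$ does not contribute. Multiplication by $Y^{-1}$ takes us back to the norm $\|\cdot\|_\rho$.

The operator acting on $p$ in (B.1) is thus $1+O(\rho)+O(\epsilon)$, and it is analytic in $\epsilon$ and $b/\Lambda$. We can choose $\rho_0$ and then $\epsilon_0$ so that it is invertible for $\rho_0\le\rho\le2\rho_0$ and $|\epsilon|<\epsilon_0$.

At higher orders in $1/\Lambda$ the same operator acts on the new unknown. The source is built from lower orders by the same operations and by multiplication with polynomials in $X$. Such a multiplication is bounded if $\rho$ is increased by an arbitrarily small amount. Taking an increasing sequence of $\rho$'s in $[\rho_0,2\rho_0]$ proves analyticity for $|\epsilon|<\epsilon_0$ at every order.

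## Appendix C: Decoupled channels

**The $\pm$ channels.** We have $N={\rm diag}(E_+,E_+^{-1})\,W\,\mathbf p$, where $\mathbf p$ is a matrix power series and

$$W=\begin{pmatrix}S_{1/4}(X)&\frac1{4X}S_{5/4}(X)\\-\frac3{4X}S_{7/4}(-X)&S_{3/4}(-X)\end{pmatrix}.$$

The condition $N=1+O(1/s)$ reads

$$\left(\cosh\log E_++Q\sinh\log E_+\right)\mathbf p\doteq1,\qquad Q=W^{-1}\sigma_3W.$$

The entries of $Q$ are

$$\begin{aligned}Q_{11}=-Q_{22}&=1-\tfrac3{8X^2}-\tfrac3{8X^3}-\tfrac{153}{128X^4}+\dots,\\Q_{12}&=\tfrac1{2X}-\tfrac1{4X^2}+\tfrac3{16X^3}-\tfrac{21}{32X^4}+\tfrac{435}{256X^5}+\dots,\\Q_{21}&=\tfrac3{2X}+\tfrac9{4X^2}+\tfrac{81}{16X^3}+\tfrac{549}{32X^4}+\dots.\end{aligned}$$

Two iterations suffice for the terms through $\Lambda^{-4}$:

$$\begin{aligned}D_0&=1-\frac C{8\Lambda^2}+\frac{81\zeta_3}{128\Lambda^3}+\frac{177C^2-138\beta_4}{128\Lambda^4},\\D_1&=1-\frac{15C}{8\Lambda^2}+\frac{675\zeta_3}{128\Lambda^3}+\frac{2097C^2-4086\beta_4}{128\Lambda^4},\\\log m&=\frac3{8\Lambda}-\frac9{16\Lambda^2}+\frac{\frac{57}{32}-\frac34C}{\Lambda^3}+\frac{-\frac{1143}{128}+\frac{135}{32}C+\frac{1377}{512}\zeta_3}{\Lambda^4},\\\frac{m''+mm'}{m^2}&=\frac3\Lambda-\frac{27}{2\Lambda^2}+\frac{\frac{171}2-\frac{81}4C}{\Lambda^3}+\frac{-\frac{5715}8+\frac{1701}8C+\frac{4941}{64}\zeta_3}{\Lambda^4},\\\log m_3&=-\frac5{24\Lambda}+\frac{\frac{25}{144}+\frac34C}{\Lambda^2}+\frac{-\frac{725}{2592}-\frac54C+\frac{189}{64}\zeta_3}{\Lambda^3}\\&\quad+\frac{\frac{6775}{10368}+\frac{275}{96}C-\frac{2565}{512}\zeta_3+\frac{435}{32}\beta_4+\frac{33}4C^2}{\Lambda^4}.\end{aligned}$$

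These give (5.7).

**The $0$ channel.** Differentiating a solution of (4.2) with respect to $b$ gives another solution. Hence the space of series $e^{-(b+\log b)s}\Phi_0$ does not depend on $b$. Let a dot denote the derivative with respect to $b+\log b$. Comparing non-negative powers of $s$, and the values of $p_0(0)$, we find

$$\dot\psi=s(\psi-\tilde\psi)+c\,\psi,\qquad\dot{\tilde\psi}=s(\tilde\psi-\psi)-c\,\tilde\psi,\qquad2c=\big(\log b\varpi^2\big)^{\displaystyle\cdot}.\tag{C.1}$$

Equations of this type are known for the $O(N)$ model [17].

The ratio $\varrho=\psi/\tilde\psi$ satisfies

$$\dot\varrho=s(\varrho^2-1)+2c\varrho.\tag{C.2}$$

At $s=-\frac14$, eq. (C.1) gives $\dot\Omega=\varrho$, and (5.1) gives $b\varpi^2\mathcal E=\varrho-s\partial_s\varrho$. Differentiating the last relation with (C.2) yields

$$\mathcal E+2\partial_\Omega\mathcal E=\frac{\psi_1}{b\varpi^2\tilde\psi_1}.\tag{C.3}$$

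It remains to find $\varpi$. With $E_0$ replaced by $1$ and $\delta=1/2b$, the condition $\Phi_0\doteq1$ gives

$$p_0(0)=1+\delta-\tfrac52\delta^2+\tfrac{15}2\delta^3-\tfrac{655}{24}\delta^4+\dots.$$

The factor $e^{-s}$ in $E_0$ shifts $b+\log b$ by one unit at fixed $b\,p_0(0)^2$. The $\zeta_3$ term adds to $\log\varpi$ the coefficient of $s^{-3}$ in $-16\zeta_3\,\psi(s)\tilde\psi(-s)$. With $\sigma=6\zeta_3-\frac14$, this and (C.1) give, through $b^{-4}$,

$$\begin{aligned}\varpi^2&=1+\frac\sigma{b^3}+\frac{\frac14-38\zeta_3}{b^4},&b\varpi^2\mathcal E&=1+\frac4b+\frac{14}{b^2}+\frac{52}{b^3}+\frac{236-12\sigma}{b^4},\\\frac{\psi_1}{\tilde\psi_1}&=1+\frac2b+\frac4{b^2}+\frac{10}{b^3}+\frac{34-6\sigma}{b^4},&\log\tilde\psi_1&=-\frac3{2b}-\frac7{4b^2}-\frac{11}{3b^3}+\frac{15\sigma-51}{4b^4},\\\frac{\psi_3}{\tilde\psi_3}&=1+\frac2{3b}-\frac2{9b^3}-\frac{\frac29+2\sigma}{b^4},&\log\tilde\psi_3&=-\frac1{2b}+\frac1{12b^2}+\frac1{9b^3}+\frac{1+15\sigma}{12b^4}.\end{aligned}$$

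Then $A=b-2-b^{-2}+(2\sigma-\frac{11}3)b^{-3}+\dots$, and (5.6) follows.
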